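\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\PP}{\mathfrak P}
\newcommand{\R}{\mathcal R}
\DeclareMathOperator{\vv}{v}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\adeg}{adeg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vstab}{vstab}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[Effective linearity of the $\mathrm{v}$-number]{Effective linearity of the $\mathrm{v}$-number of powers of homogeneous ideals}
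\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a graded ideal of $K[x_1,\dots,x_n]$ generated in degrees at most $d$, where $d\ge2$. Ficarra and Sgroi, and independently Conca, proved that the local and global $\vv$-numbers of $I^k$ are eventually linear in $k$. We show that they are linear for all $k\ge d^{2^{Cn}}$, where $C$ is an absolute constant. The same bound holds for the stabilization of the associated primes, the depth and the regularity. For the $\vv$-number it is optimal up to the value of $C$, even among ideals primary to the maximal ideal. Finally, we construct monomial ideals for which $\vv(I^k)$ exceeds $\reg(I^k)$ by an arbitrarily large amount for every $k$. This disproves an inequality suggested by Ficarra and Sgroi.
\end{abstract}

\maketitle

\section*{Introduction}

High powers of an ideal tend to behave more uniformly than low ones. Brodmann showed in 1979 that their associated primes and their depth are eventually constant \cite{B79,B79a}. Twenty years later, Cutkosky, Herzog and Trung \cite{CHT} and Kodiyalam \cite{Kod} proved that the regularity of the powers of a graded polynomial ideal is eventually linear. Each theorem of this kind raises a second problem: to say from which power on the asymptotic behaviour holds.

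Let $S=K[x_1,\dots,x_n]$ be a standard graded polynomial ring over a field, with graded maximal ideal $\m$. Throughout, $I\subset S$ is a non-zero proper graded ideal, and $\Ass(I)$ stands for $\Ass_S(S/I)$. We write $\alpha(M)$ for the least degree in which a graded module $M$ is non-zero. Following Cooper et al.\ \cite{CSTVV}, for $\p\in\Ass(I)$ we put
$$
\vv_\p(I)=\min\{\deg f: f\text{ homogeneous},\ (I:f)=\p\},\qquad \vv(I)=\min_{\p\in\Ass(I)}\vv_\p(I).
$$
Let $\Ass^\infty(I)$ be the eventual value of $\Ass(I^k)$. The main result of Ficarra and Sgroi \cite[Theorems 3.1 and 4.1]{FS} states that, for $k\gg0$, the functions $\vv_\p(I^k)$ with $\p\in\Ass^\infty(I)$ are linear, and $\vv(I^k)=\alpha(I)k+b$ for some $b\in\ZZ$. The first power from which this last formula always holds is denoted by $\vstab(I)$, as in \cite{BMS}.

Conca \cite{Conca} obtained eventual linearity independently, for Noetherian graded domains, and showed that the local slopes are degrees of generators of $I$. There are extensions to modules \cite{FG,GNP} and to graded families \cite{FS2,MP}. These results do not say where linearity begins. The index $\vstab(I)$ has been determined for edge ideals \cite{HV}, and it takes every positive value already in two variables \cite{FS3}. The problem of bounding it for monomial ideals is posed in \cite{FS2}. The closest effective results that we know concern other invariants. Trung \cite{T} bounds the stabilization of $\Ass(I^k)$ for monomial ideals. Trung and Zhu \cite{TZ} bound that of the regularity of the integral closures $\overline{I^k}$ for arbitrary graded ideals. Both bounds are polynomial in the generating degree when $n$ is fixed.

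In this article we determine the order of growth of the largest possible value of $\vstab(I)$ for arbitrary graded ideals.

The material is arranged as follows. Section \ref{sec1} collects estimates for graded modules which depend on the Krull dimension of the ring, but not on its embedding dimension. This is important because $I$ may have a very large number of generators. In Section \ref{sec2} we apply them to a homogenization of the extended Rees algebra. The main result is proved in Section \ref{sec3}.\medskip

\noindent\textbf{Theorem \ref{Thm:main}.} \textit{There is an absolute constant $C$ with the following property. Let $K$ be any field, let $I\subset S$ be generated in degrees at most $d$, where $d\ge2$, and put $\kappa=d^{2^{Cn}}$.
\begin{enumerate}
\item[\textup{(a)}] $\Ass(I^k)=\Ass^\infty(I)$ for all $k\ge\kappa$.
\item[\textup{(b)}] If $\p\in\Ass^\infty(I)$, then $\vv_\p(I^k)=a_\p k+b_\p$ for all $k\ge\kappa$, where $a_\p$ is the degree of a minimal generator of $I$ and $|b_\p|\le\kappa$.
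\item[\textup{(c)}] $\vv(I^k)=\alpha(I)k+b$ for all $k\ge\kappa$, where $|b|\le\kappa$.
\end{enumerate}}\medskip

Thus, in a fixed number of variables, $\vstab(I)$ is bounded by a polynomial in $d$. The method also makes the theorems on depth and regularity effective (Corollary \ref{Cor:reg}). We do not compute a value of $C$. In Section \ref{sec4} we show that the shape of the bound cannot be improved.\medskip

\noindent\textbf{Theorem \ref{Thm:sharp}.} \textit{There is an absolute constant $n_0$ such that, for every algebraically closed field $K$, every $n\ge n_0$ and every $d\ge24$, some $\m$-primary graded ideal $I\subset S$ generated in degrees at most $d$ satisfies $\vstab(I)\ge d^{2^{n/11}}$.}\medskip

It is suggested in the introduction of \cite{FS} that $\vv(I^k)\le\reg(I^k)$ for $k\gg0$. For the first power, the $\vv$-number can be arbitrarily larger than the regularity, by Civan \cite{Civan}. In Section \ref{sec5} we show that this can persist through all powers.\medskip

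\noindent\textbf{Theorem \ref{Thm:gap}.} \textit{For every field $K$ and every $c\ge1$ there is a monomial ideal $L$ in $33c$ variables such that, for all $k\ge1$,}
$$
\vv(L^k)\ =\ 2k+8c-2\ \ge\ \reg(L^k)+c-1.
$$

\section{How to bound the size of a graded module?}\label{sec1}

In this section $A$ is a standard graded $K$-algebra, and modules are graded and finitely generated. We write $H^i(M)$ for local cohomology with support in $A_+$, so that $\reg M=\max\{i+j:H^i(M)_j\ne0\}$. The multiplicity of $M$ is denoted by $e(M)$; it is the length if $\dim M\le0$. The \emph{arithmetic degree} \cite{BM} is
$$
\adeg M\ =\ \sum_{\PP\in\Ass_A(M)}\ell\big(H^0_{\PP}(M_\PP)\big)\,e(A/\PP).
$$

We define the \emph{size} $\sigma(M)$ as the least integer $B\ge2$ such that
$$
M_j=0\ \text{ for }j<-B,\qquad \reg M\le B,\qquad \sum_{j\le\reg M}\dim_KM_j\le B.
$$
Suppose $\dim A\le N$. After extending $K$ to an infinite field, $A$ is a finite algebra over a standard graded polynomial ring $P$ in $N$ variables. Neither extending the field nor restricting scalars to $P$ changes the size. If $\sigma(M)\le B$, then the $P$-module $M$ has at most $B$ minimal generators, their degrees lie in $[-B,B]$, and their relations are generated in degrees at most $B+1$. In particular,
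\begin{equation}\label{eq:count}
\sum_{i\le j}\dim_KM_i\ \le\ B(j+B+1)^N\qquad\text{for all }j\ge0.
\end{equation}

We use the following theorem of Caviglia and Sbarra \cite{CS}: over any field, a graded ideal in $r\ge2$ variables generated in degrees at most $D$ has regularity at most $(2D)^{2^{r-2}}$. The next estimates are of a familiar kind, and we derive them in the form needed later.

\begin{Proposition}\label{Prop:size}
There is an absolute constant $c$ such that the following hold whenever $N\ge1$, $\dim A\le N$, and $M,M'$ have size at most $B$.
\begin{enumerate}
\item[\textup{(a)}] The kernel, image and cokernel of any degree preserving homomorphism $\varphi:M\to M'$ have size at most $B^{2^{cN}}$.
\item[\textup{(b)}] $\adeg M\le B^{2^{cN}}$.
\end{enumerate}
\end{Proposition}
\begin{proof}
(a) We may assume that $A=P$ and $M'\ne0$. The cokernel has the form $F/U$, where $F=\bigoplus_{i=1}^rP(-\delta_i)$, $r\le B$, $B\ge\delta_1\ge\dots\ge\delta_r\ge-B$, and $U$ is generated in degrees at most $B+1$. Adjoin two variables $a,b$, and let $L\subset P[a,b]$ be generated by the monomials $a^ib^{2B+\delta_i-i}$, $1\le i\le r$. None of them divides another, so $L/(a,b)L\cong F(-2B)$. Let $J$ be the ideal between $(a,b)L$ and $L$ corresponding to $U$. Both $L$ and $J$ are generated in degrees at most $3B+1$, and $L/J\cong(F/U)(-2B)$. Hence $\reg(F/U)\le(6B+2)^{2^N}$.

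The two short exact sequences attached to $\varphi$ now show that its image and kernel have regularity at most $(6B+2)^{2^N}+2$. All three modules are subquotients of $M$ or $M'$, so \eqref{eq:count} gives the assertion.

(b) Write $A$ as a quotient of a polynomial ring $T$ in $\nu$ variables, and put $E^i=\Ext_T^{\nu-i}(M,T(-\nu))$. Then $\dim E^i\le i$. If $\dim T/\PP=i$, local duality over $T_\PP$ shows that $E^i_\PP$ and $H^0_\PP(M_\PP)$ have the same length. Therefore $\adeg M\le\sum_{i=0}^Ne(E^i)$. Since $E^i$ is the graded $K$-dual of $H^i(M)$, its Hilbert function can be computed with $K$ infinite and with $P$ in place of $T$.

Let $\mathbb F$ be the minimal free resolution of $M$ over $P$. Its shifts lie in $[-B,B+N]$. Its total rank is at most $2^NB$, because $\Tor_i^P(K,M)$ is a subquotient of $\bigwedge^iP_1\otimes_K M_{\le\reg M}$. So the terms of $\Hom_P(\mathbb F,P(-N))$ have size at most $2^NB(2B+N+1)^N$. Two applications of (a) bound $\sigma(E^i)$ by $B^{2^{c'N}}$, with $c'$ absolute.

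Finally, $e(E)\le\sigma(E)$ for every module $E$. Indeed, the quotient of $E\ne0$ by $\dim E$ general linear forms has finite length at least $e(E)$, and vanishes in degrees above $\reg E$.
\end{proof}

\begin{Lemma}\label{Lemma:elementary}
\textup{(a)} If $g\in A$ is homogeneous, then $g^{\adeg M}$ annihilates $(0:_Mg^\infty)$.

\textup{(b)} If $A'\subseteq A$ is a graded inclusion of standard graded domains, then $e(A')\le e(A)$.
\end{Lemma}
\begin{proof}
(a) No term in the definition of $\adeg$ increases on passing to a submodule. Let $U\ne0$ be a graded submodule of $(0:_Mg^\infty)$, and let $\PP$ be minimal in its support. Then $U_\PP$ has finite length and $gU_\PP\ne U_\PP$. Hence $\adeg(gU)<\adeg U$, and the claim follows by iteration.

(b) Choose $\eta_1,\dots,\eta_r\in A_1$ forming a transcendence basis of the fraction field of $A$ over that of $A'$. The subring $A'[\eta_1,\dots,\eta_r]$ has multiplicity $e(A')$ and the same dimension as $A$. Now compare Hilbert functions.
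\end{proof}

The last estimate is a variant of a theorem of Hoa \cite{Hoa}. We include the proof, which is Mumford's hyperplane section argument, to make clear that no hypothesis on $K$ is needed.

\begin{Proposition}\label{Prop:domain}
If $A$ is a domain of dimension $\delta$ and multiplicity $e$, then $\reg A<e^{2^\delta}$.
\end{Proposition}
\begin{proof}
The case $\delta=0$ is trivial. For $\delta\ge1$, put $\lambda(A)=\sum_{j\ge0}\dim_KH^1(A)_j$ and $\beta(A)=\reg A+\lambda(A)$. We prove that $\beta(A)+1\le e^{2^\delta}$. If $\delta=1$, then $A$ is Cohen--Macaulay, $\reg A\le e-1$, and $\dim_KH^1(A)_j\le e$ for all $j$. So $\lambda(A)\le e(e-1)$, as required.

Let $\delta\ge2$, let $a_1,\dots,a_\nu$ be a basis of $A_1$, and put $h=\sum t_ia_i$ with indeterminates $t_i$. The subscheme $h=0$ of $\Proj A\times\mathbb A^\nu$ is a vector bundle over $\Proj A$, so it is integral. Its generic fibre over $\mathbb A^\nu$ is non-empty, hence integral too. Replace $K$ by $K(t_1,\dots,t_\nu)$. Then $A$ remains a domain, and $A'=(A/hA)/H^0(A/hA)$ is a domain of dimension $\delta-1$ and multiplicity $e$. Put $r=\reg A'$.

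The long exact sequence for multiplication by $h$ gives $H^i(A)_j=0$ for $i\ge2$ and $i+j>r$. It also contains
$$
0\to H^0(A/hA)_j\to H^1(A)_{j-1}\to H^1(A)_j\to H^1(A')_j.
$$
Put $h_j=\dim_KH^1(A)_j$. As $\Proj A$ is integral of positive dimension, $h_j=0$ for $j<0$. Hence $h_j\le\lambda(A')$ for all $j$. For $j\ge r+1$ we have $h_{j-1}-h_j=\dim_KH^0(A/hA)_j$. The module $H^0(A/hA)$ is a quotient of the defining ideal of $A'$, so it is generated in degrees at most $r+1$. Thus, if one of these differences vanishes, so do all later ones. It follows that $h_r,h_{r+1},\dots$ decreases strictly until it reaches zero.

Consequently $h_j=0$ for $j\ge\beta(A')$. This gives $\reg A\le\beta(A')$ and $\lambda(A)\le\beta(A')^2$. So $\beta(A)+1\le(\beta(A')+1)^2$, and we conclude by induction.
\end{proof}

\section{Asymptotic growth of modules over the extended Rees algebra}\label{sec2}

In this section and the next, $u_1,\dots,u_m$ are minimal homogeneous generators of $I$, of degrees $d_1,\dots,d_m\le d$, where $d\ge2$. Note that $m\le(d+1)^n$.

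We call a number \emph{controlled} if its absolute value is at most $d^{2^{Cn}}$, where $C$ is a constant independent of $K,n,d,I$ and of all choices made. Sums and products of two controlled numbers are controlled. So is $B^{2^{c(n+2)}}$, if $B$ is controlled and $c$ is absolute. In every argument below, the number of successive applications of these rules is bounded by an absolute constant.

Set $I^k=S$ for $k\le0$, put $\tau=t^{-1}$, and let
$$
\R\ =\ S[It,\tau]\ =\ \bigoplus_{k\in\ZZ}I^kt^k.
$$
We give $ft^k$ the bidegree $(\deg f,k)$. For a bigraded $\R$-module $U$, the sum $U_{(*,k)}=\bigoplus_iU_{(i,k)}$ is a graded $S$-module. To use Section \ref{sec1}, we introduce a new variable $z$ and the domain
$$
A\ =\ K[z,\ zx_1,\dots,zx_n,\ zu_1t,\dots,zu_mt,\ z\tau]\ \subset\ \R[z].
$$
It has dimension $n+2$, and it is standard graded by the degree in $z$. Size and regularity of $A$-modules refer to this grading. Giving $z$ the bidegree $(0,0)$ makes $A$ trigraded. We have
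\begin{equation}\label{eq:Aj}
A_j\ \subseteq\ \operatorname{span}_K\{z^j{\bf x^a}t^k\ :\ |{\bf a}|\le dj,\ |k|\le j\}.
\end{equation}
Hence $e(A)\le2(n+1)d^n$. By Proposition \ref{Prop:domain} and \eqref{eq:Aj}, the size of $A$ is controlled.

For a trigraded $A$-module $M$, let $M^\circ$ be the part of $M[z^{-1}]$ of $z$-degree zero. This is an exact functor to bigraded $\R$-modules, and $A^\circ=\R$. We put $\widehat\tau=z\tau$, and $\widehat f=z^{\deg f}f\in A$ for a form $f\in S$. The functor turns multiplication by $\widehat\tau$ and $\widehat f$ into multiplication by $\tau$ and $f$.

A trigraded $A$-module is called \emph{controlled} if it has controlled size and is a subquotient of a trigraded free module with controlled rank and controlled shifts. By \eqref{eq:count}, a direct sum of a controlled number of controlled shifts of a controlled module is controlled. By Proposition \ref{Prop:size}, kernels, images and cokernels of trigraded maps between controlled modules are controlled, and a controlled module has controlled arithmetic degree.

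The next theorem is our effective substitute for the linear programming argument of \cite{CHT,FS}.

\begin{Theorem}\label{Thm:growth}
Let $M$ be a controlled $A$-module with $M^\circ_{(*,k)}=0$ for $k\ll0$. There is a controlled $k_0$ such that either $M^\circ_{(*,k)}=0$ for all $k\ge k_0$, or $M^\circ_{(*,k)}\ne0$ and
$$
\alpha(M^\circ_{(*,k)})=ak+b\qquad\text{for all }k\ge k_0,
$$
where $a\in\{d_1,\dots,d_m\}$ and $b$ is controlled. If every $M^\circ_{(*,k)}$ has finite length, the same statement holds with the top degree in place of $\alpha$.
\end{Theorem}

Put $h(i,k)=\dim_KM^\circ_{(i,k)}$. We first describe the generating series of these numbers.

\begin{Lemma}\label{Lemma:series}
Under the hypotheses of the theorem,
$$
\Phi(s,t)\ =\ (1-s)^n\prod_{j=1}^m(1-s^{d_j}t)\cdot\sum_{i,k}h(i,k)s^it^k
$$
is a Laurent polynomial with controlled exponents.
\end{Lemma}
\begin{proof}
Let $T$ be the trigraded polynomial ring on the $n+m+2$ displayed generators of $A$. Then $\Tor_i^T(K,M)$ is a subquotient of $\bigwedge^iT_1\otimes_KM_{\le\reg M}$. By \eqref{eq:Aj}, all tridegrees occurring here are controlled. So the minimal trigraded free resolution of $M$ over $T$ has controlled shifts.

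Dehomogenizing, we obtain a finite bigraded free resolution of $M^\circ$, with controlled shifts, over a polynomial ring whose variables have bidegrees $(1,0)$ ($n$ times), $(d_1,1),\dots,(d_m,1)$ and $(0,-1)$. The bigraded components of this ring are finite-dimensional. Hence $(1-t^{-1})\Phi$ is a Laurent polynomial with controlled exponents.

For fixed $i$, we have $h(i,k)=0$ for $k\ll0$ by hypothesis, and for $k\gg0$ because $\R_{(i,k)}=0$ when $k>i$. Thus the coefficient of each $s^i$ in $\Phi$ is a Laurent polynomial in $t$. The assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:growth}]
Let $B$ be a controlled bound for the absolute values of the exponents of $\Phi$, and write $\Phi=\sum_{|p|\le B}\Phi_p(s)t^p$. Let $j$ range over the distinct values among $d_1,\dots,d_m$, and let $m_j$ be the number of times $j$ occurs. Over $\QQ(s)$ there is a partial fraction decomposition
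$$
\prod_j(1-s^jt)^{-m_j}\ =\ \sum_j\sum_{l=1}^{m_j}c_{jl}(s)(1-s^jt)^{-l}.
$$
Substituting $w=1-s^jt$ shows that $c_{jl}$ is the coefficient of $w^{m_j-l}$ in the expansion of $\prod_{i\ne j}(1-s^{i-j}+s^{i-j}w)^{-m_i}$. It is therefore an integer combination of terms
$$
s^{\varepsilon}\prod_{i\ne j}(1-s^{|i-j|})^{-m_i-r_i},\qquad r_i\ge0,\quad\sum_{i\ne j}r_i=m_j-l,\quad 0\le\varepsilon\le md.
$$
Put $\Theta=\prod_{r=1}^d(1-s^r)^m$. Since $\sum_{i\ne j}(m_i+r_i)\le m$, each $\Theta c_{jl}$ is a polynomial of degree at most $2md^2$. Taking the coefficient of $t^k$, we obtain for $k\ge B$
\begin{equation}\label{eq:exppoly}
(1-s)^n\,\Theta(s)\sum_ih(i,k)s^i\ =\ \sum_js^{jk}Q_j(s,k),
\end{equation}
where
$$
Q_j(s,k)\ =\ \sum_{p,l}\Phi_p(s)\,\Theta(s)\,c_{jl}(s)\,s^{-jp}\binom{k-p+l-1}{l-1}\ \in\ \QQ[s^{\pm1},k].
$$
All exponents of $s$ in $Q_j$ lie in $[-B_1,B_1]$, where $B_1=(d+1)B+2md^2$.

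If all $Q_j$ vanish, then $M^\circ_{(*,k)}=0$ for $k\ge B$. Otherwise, let $a$ be the least index with $Q_a\ne0$, and let $q(k)s^b$ be the term of $Q_a$ of least degree in $s$. Here $0\ne q\in\QQ[k]$ and $|b|\le B_1$. Put $k_1=2B_1+1$. For $k\ge k_1$, the summands of \eqref{eq:exppoly} with $j>a$ involve only exponents greater than $ak+b$. As $(1-s)^n\Theta$ has constant term $1$, we get
$$
h(i,k)=0\ \text{ for }i<ak+b,\qquad h(ak+b,k)=q(k)\qquad(k\ge k_1).
$$

It remains to bound the integer zeros of $q$. We have $\dim_K\R_{(i,k)}\le(|i|+1)^n$, and $M^\circ$ is a subquotient of a free $\R$-module with controlled rank and shifts. So $h(i,k)\le B_2(|i|+1)^n$ for some controlled $B_2$. In particular $\rho=\deg q\le n$. Newton's interpolation formula gives
$$
q(k_1+x)=\sum_{i=0}^\rho\gamma_i\binom xi,\qquad\gamma_i\in\ZZ,\qquad|\gamma_i|\le\Gamma:=2^n\max_{y\in\{0,\dots,n\}}q(k_1+y).
$$
The number $\Gamma$ is controlled, and $\gamma_\rho\ge1$ because $q(k)\ge0$ for all integers $k\ge k_1$. For integers $x\ge n^2\Gamma+2n$ and $i<\rho$ we have $\binom xi\le\frac{\rho}{x-\rho+1}\binom x\rho$, whence
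$$
q(k_1+x)\ \ge\ \binom x\rho\Big(1-\frac{\rho^2\Gamma}{x-\rho+1}\Big)\ >\ 0.
$$
So $k_0=k_1+n^2\Gamma+2n$ has the required property.

In the finite length case, take instead the largest $a$ with $Q_a\ne0$ and the term of $Q_a$ of highest degree in $s$. The polynomial $(1-s)^n\Theta$ has controlled degree and leading coefficient $\pm1$, so the same argument applies to the top degree.
\end{proof}

\section{Effective linearity of the $\mathrm v$-number}\label{sec3}

We come to the main result.

\begin{Theorem}\label{Thm:main}
There is an absolute constant $C$ with the following property. Let $K$ be any field, let $I\subset S$ be generated in degrees at most $d$, where $d\ge2$, and put $\kappa=d^{2^{Cn}}$.
\begin{enumerate}
\item[\textup{(a)}] $\Ass(I^k)=\Ass^\infty(I)$ for all $k\ge\kappa$.
\item[\textup{(b)}] If $\p\in\Ass^\infty(I)$, then $\vv_\p(I^k)=a_\p k+b_\p$ for all $k\ge\kappa$, where $a_\p$ is the degree of a minimal generator of $I$ and $|b_\p|\le\kappa$.
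\item[\textup{(c)}] $\vv(I^k)=\alpha(I)k+b$ for all $k\ge\kappa$, where $|b|\le\kappa$.
\end{enumerate}
\end{Theorem}

The proof in \cite{FS} rests on Ratliff's equality $(I^k:I)=I^{k-1}$ for $k\gg0$. We replace it by a weaker inclusion which holds for every $k$.

\begin{Lemma}\label{Lemma:AR}
There is a controlled $E\ge1$ such that $(I^k:I)\subseteq I^{k-E}$ for all $k\ge1$.
\end{Lemma}
\begin{proof}
Put $u=u_1$ and $E=\adeg(A/\widehat uA)$, a controlled number. Apply Lemma \ref{Lemma:elementary}(a) to $\widehat\tau$ and dehomogenize. We find that every element of $\R/u\R$ killed by a power of $\tau$ is killed by $\tau^E$. If $uf\in I^k$, then $uft^k\in\R$ and $\tau^k\cdot uft^k\in u\R$. Hence $uft^{k-E}\in u\R$, that is, $f\in I^{k-E}$.
\end{proof}

Fix such an $E$ and consider the controlled module $H=A/\widehat\tau^EA$. We have $H^\circ_{(*,k-E)}=I^{k-E}/I^k$ for all $k\in\ZZ$, and this is zero for $k\le0$. By the lemma,
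\begin{equation}\label{eq:colon}
(0:_{H^\circ}\p)_{(*,k-E)}\ =\ (I^k:\p)/I^k
\end{equation}
for all $k\ge1$ and all graded primes $\p\supseteq I$.

\begin{Lemma}\label{Lemma:primes}
The set $\mathcal P=\bigcup_{k\ge1}\Ass(I^k)$ has controlled cardinality. Each of its members is generated by a controlled number of forms of controlled degree.
\end{Lemma}
\begin{proof}
Let $\widehat S=K[zx_1,\dots,zx_n]\subset A$, a graded copy of $S$, and let $\widehat\p\subset\widehat S$ correspond to $\p\in\mathcal P$. By \eqref{eq:colon}, $\p$ is the annihilator in $S$ of a bihomogeneous element of $H^\circ\subset H[z^{-1}]$. Since $z$ acts invertibly, $\widehat\p$ is the annihilator of the same element in $\widehat S$. For a homomorphism of Noetherian rings, the associated primes of a module over the source are the contractions of its associated primes over the target \cite[(9.A)]{Mat}. So $\widehat\p=\PP\cap\widehat S$ for some $\PP\in\Ass_A(H[z^{-1}])\subseteq\Ass_A(H)$.

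It follows that $|\mathcal P|\le\adeg H$. By Lemma \ref{Lemma:elementary}(b), also $e(S/\p)\le e(A/\PP)\le\adeg H$. Proposition \ref{Prop:domain} shows that $r=\reg(S/\p)$ is controlled, and $\p$ is generated by at most $(r+2)^n$ forms of degree at most $r+1$.
\end{proof}

To isolate the elements whose annihilator is exactly $\p$, we remove the torsion supported at larger primes. This idea is due to Conca \cite{Conca}. Here it is carried out by multiplying with a single form of controlled degree.

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Fix $\p\in\mathcal P$. For each $\q\in\mathcal P$ with $\q\not\subseteq\p$, choose a minimal homogeneous generator of $\q$ outside $\p$. Let $g_0$ be the product of these forms, with $g_0=1$ if there are none, and put $g=g_0^{\adeg H}$. Then $g\notin\p$, and $\deg g$ is controlled by Lemma \ref{Lemma:primes}. We claim that, for $k\ge1$ and a form $f\in(I^k:\p)$,
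\begin{equation}\label{eq:test}
(I^k:f)=\p\quad\Longleftrightarrow\quad gf\notin I^k.
\end{equation}
The forward implication holds because $g\notin\p$. Suppose that $(I^k:f)$ contains $\p$ strictly. Every associated prime of $S/(I^k:f)$ belongs to $\Ass(I^k)$ and is not contained in $\p$, so it contains $g_0$. Thus a power of $g_0$ kills the class of $f$ modulo $I^k$. By \eqref{eq:colon} this class lies in $H^\circ$. Lemma \ref{Lemma:elementary}(a), applied to $H$ and $\widehat g_0$, shows that $g$ kills it. This proves \eqref{eq:test}.

The module $(0:_H\widehat\p)$ is the kernel of the map, given by the generators of $\p$, from $H$ to a direct sum of shifts of $H$. By Lemma \ref{Lemma:primes} it is controlled, and hence so is
$$
M\ =\ \widehat g\,(0:_H\widehat\p)\ \subseteq\ H.
$$
By \eqref{eq:colon}, $M^\circ_{(*,k-E)}=g\cdot\big((I^k:\p)/I^k\big)$. So, for every $k\ge1$, \eqref{eq:test} says that $\p\in\Ass(I^k)$ if and only if $M^\circ_{(*,k-E)}\ne0$, and that in this case
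$$
\vv_\p(I^k)\ =\ \alpha(M^\circ_{(*,k-E)})-\deg g.
$$
All bounds are uniform in $\p\in\mathcal P$. Theorem \ref{Thm:growth} now gives (a) and (b).

For (c), let $(a,b)$ be the lexicographically least of the pairs $(a_\p,b_\p)$. Once (a) and (b) apply and $k\ge2\max_\p|b_\p|$, we have $\vv(I^k)=\min_\p(a_\p k+b_\p)=ak+b$. Finally, $a=\lim_k\vv(I^k)/k=\alpha(I)$ by \cite[Theorem 4.1]{FS}. Enlarging $C$ completes the proof.
\end{proof}

Applying Theorem \ref{Thm:growth} to the Tor modules used in \cite{CHT,Kod} gives a further consequence.

\begin{Corollary}\label{Cor:reg}
The constant $C$ can be chosen so that, in addition, $\depth(S/I^k)$ is constant and $\reg(I^k)$ is linear for $k\ge d^{2^{Cn}}$.
\end{Corollary}
\begin{proof}
For $1\le i\le n$, let $M_i$ be the $i$th Koszul homology of $\widehat x_1,\dots,\widehat x_n$ on $A$. Let $M_0$ be the ideal of $A/(\widehat x_1,\dots,\widehat x_n)$ generated by $zu_1t,\dots,zu_mt$. Each $M_i$ is obtained from controlled free modules by two operations of Proposition \ref{Prop:size}(a), so it is controlled. Moreover, $(M_i^\circ)_{(*,k)}$ equals $\Tor_i^S(K,I^k)$ for $k\ge1$, and is zero for $k\le0$.

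By Theorem \ref{Thm:growth}, from a controlled power on, $\Tor_i^S(K,I^k)$ is either always zero, or always non-zero with top degree a linear function with controlled constant term. So the projective dimension of $I^k$ is constant in this range, and $\reg(I^k)$ is a maximum of linear functions with integer slopes and controlled constant terms. We conclude as in the proof of Theorem \ref{Thm:main}(c).
\end{proof}

\section{The growth of the index of $\mathrm v$-stability}\label{sec4}

We now show that a double exponential is unavoidable in Theorem \ref{Thm:main}(b) and (c). This is so even for ideals whose powers have only one associated prime.

\begin{Theorem}\label{Thm:sharp}
There is an absolute constant $n_0$ such that, for every algebraically closed field $K$, every $n\ge n_0$ and every $d\ge24$, some $\m$-primary graded ideal $I\subset S$ generated in degrees at most $d$ satisfies $\vstab(I)\ge d^{2^{n/11}}$.
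\end{Theorem}

The key step encodes an arbitrary quotient of two ideals in the socles of the rings $S/I^k$. Let $n\ge6$, and let $P=K[y_1,\dots,y_n]$ be standard graded. We embed $P$ in $S$ by $y_i=x_i^3$, so that $P_i\subset S_{3i}$, and we put $\mu=x_1x_2x_3x_4x_5$.

\begin{Proposition}\label{Prop:encode}
Let $s\ge2$, and let $J\subseteq J'$ be graded ideals of $P$ generated in degrees at most $s-1$. Let $I\subset S$ be generated by
$$
P_s,\qquad J_{s-1}\,\mu,\qquad J'_{s-1}\,x_l\mu\quad(1\le l\le n).
$$
Then $I$ is $\m$-primary, $\alpha(I)=3s$, and $I$ is generated in degrees at most $3s+3$. For every $k\ge1$ we have $\vv(I^k)\ge3sk+2$, with equality if and only if $(J'/J)_{sk-1}\ne0$.
\end{Proposition}
\begin{proof}
The three kinds of generators have degrees $3s$, $3s+2$ and $3s+3$, and $x_l^{3s}\in I$ for all $l$. This gives the first assertions. In particular, $\vv(I^k)$ is the initial degree of the socle of $S/I^k$.

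Write $S=\bigoplus_\lambda P{\bf x}^\lambda$, where $\lambda\in\{0,1,2\}^n$. This is a $(\ZZ/3)^n$-grading for which $I$ is homogeneous. So the socle is spanned by classes of elements $g{\bf x}^\lambda$, with $g\in P$ a form. Write $\mu={\bf x}^{\theta}$ and put $\Lambda=\{\theta,\theta+{\bf e}_1,\dots,\theta+{\bf e}_n\}$.

A product of $k$ generators with at least two factors outside $P_s$ has degree at least $3sk+4$. The other products span the sum of $P_{sk}$, $J_{sk-1}\mu$ and the spaces $J'_{sk-1}x_l\mu$. Hence, if $0\ne g\in P_i$ and $3i+|\lambda|\le3sk+3$, then $g{\bf x}^\lambda\in I^k$ exactly in the following cases:
\begin{enumerate}
\item[(i)] $i\ge sk$;
\item[(ii)] $i=sk-1$, $\lambda=\theta$ and $g\in J$;
\item[(iii)] $i=sk-1$, $\lambda=\theta+{\bf e}_l$ for some $l$, and $g\in J'$.
\end{enumerate}

Let $w=g{\bf x}^\lambda$, with $g\in P_i$, represent a non-zero socle element of degree at most $3sk+2$. Then $i<sk$. Suppose first that $\lambda=(2,\dots,2)$. Then $x_1w=y_1g\,{\bf x}^{\lambda-2{\bf e}_1}\in I^k$ and $\lambda-2{\bf e}_1\notin\Lambda$, so $i+1\ge sk$. This gives $\deg w\ge3sk-3+2n>3sk+2$, a contradiction.

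So $\lambda_l<2$ for some $l$. For every such $l$, the relation $x_lw\in I^k$ forces $i=sk-1$ and $\lambda+{\bf e}_l\in\Lambda$. All members of $\Lambda$ have sixth coordinate at most $1$, so $\lambda_6<2$, and therefore $\lambda+{\bf e}_6\in\Lambda$. The only member of $\Lambda$ with non-zero sixth coordinate is $\theta+{\bf e}_6$. Hence $\lambda=\theta$, $g\in J'_{sk-1}\setminus J_{sk-1}$ and $\deg w=3sk+2$. Conversely, by (ii) and (iii), every such $g$ yields a non-zero socle element $g\mu$.
\end{proof}

It remains to find a quotient $J'/J$ of finite length which survives up to a very high degree. We use two classical results.
\begin{enumerate}
\item[(MM)] (Mayr and Meyer \cite{MM}, in the form of Bayer and Stillman \cite{BS}.) Let $q\ge3$ and $\rho\ge1$. Over any field there are polynomials $g,g_1,\dots,g_r$ of degree at most $q+2$, in at most $10\rho+10$ variables, such that $g\in(g_1,\dots,g_r)$ and every expression $g=\sum a_ig_i$ has $\max_i\deg(a_ig_i)\ge q^{2^{\rho-1}}$.
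\item[(K)] (Koll\'ar \cite{Kollar}.) Let $h_1,\dots,h_p$ be polynomials of degree at most $D$ in $N\ge2$ variables, with no common zero over an algebraically closed field. Then $1=\sum a_ih_i$ with $\deg(a_ih_i)\le\max\{D,3\}^N$ for all $i$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{Thm:sharp}]
Put $q=\lfloor d/3\rfloor-5\ge3$ and $\rho=\lfloor(n-11)/10\rfloor$. Regard the polynomials of (MM) as elements of $K[y_1,\dots,y_{n-1}]$, and homogenize them with $y_n$ to forms $f,f_1,\dots,f_r\in P$ of degree exactly $q+2$. Let $\mathfrak a=(f_1,\dots,f_r)$ and $L=(\mathfrak a:f)$. By (MM), $L$ contains a power of $y_n$, and
\begin{equation}\label{eq:MM}
y_n^j\in L\quad\Longrightarrow\quad j+q+2\ge q^{2^{\rho-1}}.
\end{equation}

For $\xi\in K^{n-1}$, let $D(\xi)$ be the least degree of a form of $L$ which does not vanish at $(\xi,1)$. These numbers are bounded, since $L$ contains a power of $y_n$. Fix $\xi$ for which $D=D(\xi)$ is largest, and put $D'=\max\{D,3\}$. After setting $y_n=1$, the forms of $L$ of degree at most $D$ have no common zero. Applying (K) and homogenizing, we get $y_n^j\in L$ for $j=(D')^{n-1}+D\le(D')^n$. So $(D')^n+q+2\ge q^{2^{\rho-1}}$ by \eqref{eq:MM}. If $n$ exceeds a suitable absolute constant, it follows that
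$$
D\ \ge\ q^{2^{\rho-2}/n}.
$$

Let $\mathfrak n=(y_i-\xi_iy_n:1\le i<n)$, and set $J=\mathfrak a+\mathfrak nf$ and $J'=\mathfrak a+(f)$. Then
$$
J'/J\ \cong\ \big(P/(L+\mathfrak n)\big)(-q-2)\ \cong\ \big(K[y_n]/(y_n^D)\big)(-q-2).
$$
Apply Proposition \ref{Prop:encode} with $s=q+4$. The resulting ideal $I$ is generated in degrees at most $3q+15\le d$. We have $\vv(I^k)=\alpha(I)k+2$ for $1\le k\le D/s$, whereas $\vv(I^k)>\alpha(I)k+2$ for $k\gg0$. Hence $\vstab(I)>D/s$. Since $s\le d\le3q+17\le q^3$ and $\rho\ge n/10-2$, we obtain
$$
\vstab(I)\ >\ d^{\,2^{\rho-2}/(3n)-1}\ \ge\ d^{2^{n/11}}
$$
for all $n$ larger than an absolute constant.
\end{proof}

\section{The $\mathrm v$-number and the regularity of powers}\label{sec5}

This last section shows that the constant term of $\vv(I^k)$ can be much larger than that of $\reg(I^k)$, while the two slopes agree.

\begin{Theorem}\label{Thm:gap}
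For every field $K$ and every $c\ge1$ there is a monomial ideal $L$ in $33c$ variables such that, for all $k\ge1$,
$$
\vv(L^k)\ =\ 2k+8c-2\ \ge\ \reg(L^k)+c-1.
$$
\end{Theorem}

Recall that the $\vv$-number of a monomial ideal $J$ is attained by a monomial. Indeed, if $(J:f)=\p$, then $\p$ is a monomial prime. It is the intersection of the ideals $(J:w)$ over the monomials $w$ of $f$, so it equals one of them.

We start from an acyclic complex without free edges, in the spirit of the dunce hat; compare the examples for first powers in \cite{Civan}. We need in addition that every pair of vertices is an edge.

\begin{Lemma}\label{Lemma:Q}
Over any field there is a squarefree monomial ideal $Q$ in ten variables with $\alpha(Q)=\reg(Q)=\vv(Q)=3$.
\end{Lemma}
\begin{proof}
Let $Q$ be the Stanley--Reisner ideal of the complex $\Delta$ on $\ZZ/9\cup\{\infty\}$ with the $36$ facets
$$
\{\infty,i,i+1\},\quad\{i,i+1,i+3\},\quad\{i,i+1,i+4\},\quad\{i,i+2,i+4\}\qquad(i\in\ZZ/9).
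$$
The pairs $\{\infty,i\}$, $\{i,i+1\}$, $\{i,i+2\}$, $\{i,i+3\}$, $\{i,i+4\}$ lie in $2,3,3,2,2$ facets, respectively. So every pair is a face and not every triple is, which gives $\alpha(Q)=3$. For a monomial $w$, the ideal $(Q:w)$ is prime if and only if the support of $w$ lies in exactly one facet. Hence $\vv(Q)=3$.

The facets containing $\infty$ form a disc $\Delta_0$ which contains all vertices. The relative chain complex of $(\Delta,\Delta_0)$ is a map $\partial:K^{27}\to K^{27}$. Modulo its image we have
$$
[i,i+3]\equiv[i+1,i+3],\qquad[i,i+4]\equiv[i+1,i+4],
$$
$$
[i,i+4]\equiv[i,i+2]+[i+2,i+4].
$$
The first two relations give $[i,i+4]\equiv[i+2,i+4]$. The third then gives $[i,i+2]\equiv0$ for all $i$, and so all edges are congruent to zero. Thus $\partial$ is bijective and $H_2(\Delta;K)=0$. As $\dim\Delta=2$, no subcomplex has homology in degree $2$ or higher. Hochster's formula yields $\reg(Q)\le3$, and equality holds since $\alpha(Q)=3$.
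\end{proof}

Let $Q_1,Q_2,Q_3$ be copies of $Q$ in disjoint sets of variables, and let $T$ be the polynomial ring in these $30$ variables. In $S=T[x_1,x_2,x_3]$ put $\q=(x_1,x_2,x_3)$ and
$$
I\ =\ (x_1^2,\ x_2^2,\ x_3^2,\ x_1x_2x_3)+\sum_{1\le i<j\le3}x_ix_jQ_iQ_jS.
$$
The point of this definition is that no higher power of any $Q_i$ is needed to describe $I^k$.

\begin{Proposition}\label{Prop:block}
For all $k\ge1$ we have $(I^k:x_1^2)=I^{k-1}$, $\reg(I^k)\le2k+6$ and $\vv(I^k)=2k+6$.
\end{Proposition}
\begin{proof}
For $\lambda\in\ZZ_{\ge0}^3$, let $Q_\lambda\subseteq T$ be the product of the $Q_i$ with $\lambda_i$ odd. We claim that
\begin{equation}\label{eq:powers}
I^k\ =\ \q^{2k+1}+\sum_{|\lambda|=2k}Q_\lambda{\bf x}^\lambda\qquad(k\ge0).
\end{equation}
This is clear for $k\le1$. In general, the inclusion $\subseteq$ follows from $Q_\lambda Q_{\lambda'}\subseteq Q_{\lambda+\lambda'}$. For the other inclusion, a monomial in $x_1,x_2,x_3$ of degree $2k$ or $2k+1$ is the product of $k-1$ squares of variables and a monomial of degree $2$ or $3$ whose exponents have the same parities. This proves \eqref{eq:powers}, and $(I^k:x_1^2)=I^{k-1}$ follows at once.

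By \eqref{eq:powers} there is an exact sequence
$$
0\to\bigoplus_{|\lambda|=2k}(T/Q_\lambda)(-2k)\to S/I^k\to S/\q^{2k}\to0.
$$
Each $Q_\lambda$ here is $T$ or a product $Q_iQ_j$ with $i\ne j$. Such a product is resolved by the tensor product of the two resolutions, so $\reg(T/Q_iQ_j)=5$. As $\reg(S/\q^{2k})=2k-1$, we get $\reg(S/I^k)\le2k+5$.

Now let $w=g{\bf x}^\lambda\notin I^k$, where $g\in T$ is a monomial. We distinguish two cases.\smallskip

\textsc{Case 1}. Suppose $|\lambda|<2k$. Then $(I^k:w)$ has radical $\q$, so it is prime only if it equals $\q$. This requires $|\lambda|=2k-1$ and $g\in Q_{\lambda+{\bf e}_l}$ for $l=1,2,3$. For each $i$, one of the vectors $\lambda+{\bf e}_l$ has odd $i$th coordinate. Hence $g\in Q_1\cap Q_2\cap Q_3$, so $\deg g\ge9$ and $\deg w\ge2k+8$.\smallskip

\textsc{Case 2}. Suppose $|\lambda|=2k$. Then exactly two coordinates $\lambda_i,\lambda_j$ are odd, and
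$$
(I^k:w)\ =\ \q+\big((Q_i:g)\cap(Q_j:g)\big)S.
$$
The two colon ideals on the right are non-zero and are generated in disjoint sets of variables. Their intersection is prime exactly when one is prime and the other is the unit ideal. The least degree of such a $g$ is $\vv(Q)+\alpha(Q)=6$.\smallskip

Together, the two cases give $\vv(I^k)=2k+6$.
\end{proof}

To enlarge the gap we add copies of $I$ in disjoint sets of variables. Powers of such sums are studied in general in \cite{FM,HTT}. The special case needed here has a short direct proof.

\begin{proof}[Proof of Theorem \ref{Thm:gap}]
Let $L=I_1+\dots+I_c$, where the $I_i$ are copies of $I$ in disjoint blocks of variables. For a monomial $w$ and a proper monomial ideal $J$, put $\ord_J(w)=\max\{j\ge0:w\in J^j\}$. Factor $w=w_1\cdots w_c$ according to the blocks, and let $k_i=\ord_{I_i}(w_i)$. Then $\ord_L(w)=\sum k_i$.

If $\sum k_i=k-1$, a monomial multiple of $w$ lies in $L^k$ exactly when the order rises in some block. In this case
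\begin{equation}\label{eq:sum}
(L^k:w)\ =\ \sum_{i=1}^c(I_i^{k_i+1}:w_i),
\end{equation}
and this ideal is prime if and only if every summand is prime.

Suppose that $(L^k:w)$ is prime. It contains $L$, and hence the monomial $x_1^2$ of the first block. By Proposition \ref{Prop:block}, multiplication by $x_1^2$ raises the order by exactly one. So $\sum k_i=k-1$, and \eqref{eq:sum} gives
$$
\deg w\ \ge\ \sum_{i=1}^c\big(2(k_i+1)+6\big)\ =\ 2k+8c-2.
$$
Conversely, choose a monomial $w_1$ attaining $\vv(I_1^k)$, and monomials $w_i$ attaining $\vv(I_i)$ for $i\ge2$. Their orders are $k-1,0,\dots,0$, by the same argument. By \eqref{eq:sum}, their product attains the bound. Thus $\vv(L^k)=2k+8c-2$.

Additivity of the order also gives an isomorphism of graded modules
$$
L^j/L^{j+1}\ \cong\ \bigoplus_{j_1+\dots+j_c=j}\ \bigotimes_{i=1}^cI_i^{j_i}/I_i^{j_i+1},
$$
with tensor products over $K$. By Proposition \ref{Prop:block}, for $j\ge0$,
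$$
\reg(I^j/I^{j+1})\ \le\ \max\{\reg(I^j),\ \reg(I^{j+1})-1\}\ \le\ 2j+7.
$$
Hence $\reg(L^j/L^{j+1})\le2j+7c$. The quotient ring by $L^k$ is filtered by these modules for $0\le j<k$. Therefore $\reg(L^k)\le2k+7c-1$, which completes the proof.
\end{proof}

The ideals above are not generated in a single degree. We do not know whether $\vv(I^k)\le\reg(I^k)$ holds for $k\gg0$ when $I$ is equigenerated.

\begin{thebibliography}{99}

\bibitem{BM} D. Bayer, D. Mumford, \textit{What can be computed in algebraic geometry?}, arXiv:alg-geom/9304003.

\bibitem{BS} D. Bayer, M. Stillman, \textit{On the complexity of computing syzygies}, J. Symbolic Comput. \textbf{6} (1988), 135--147.

\bibitem{BMS} P. Biswas, M. Mandal, K. Saha, \textit{Asymptotic behaviour and stability index of v-numbers of graded ideals}, arXiv:2402.16583.

\bibitem{B79} M. Brodmann, \textit{Asymptotic stability of $\Ass(M/I^nM)$}, Proc. Amer. Math. Soc. \textbf{74} (1979), 16--18.

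\bibitem{B79a} M. Brodmann, \textit{The asymptotic nature of the analytic spread}, Math. Proc. Cambridge Philos. Soc. \textbf{86} (1979), 35--39.

\bibitem{CS} G. Caviglia, E. Sbarra, \textit{Characteristic-free bounds for the Castelnuovo--Mumford regularity}, Compos. Math. \textbf{141} (2005), 1365--1373.

\bibitem{Civan} Y. Civan, \textit{The v-number and Castelnuovo--Mumford regularity of graphs}, J. Algebraic Combin. \textbf{57} (2023), 161--169.

\bibitem{Conca} A. Conca, \textit{A note on the v-invariant}, Proc. Amer. Math. Soc. \textbf{152} (2024), 2349--2351.

\bibitem{CSTVV} S. M. Cooper, A. Seceleanu, \c{S}. O. Toh\u{a}neanu, M. Vaz Pinto, R. H. Villarreal, \textit{Generalized minimum distance functions and algebraic invariants of Geramita ideals}, Adv. in Appl. Math. \textbf{112} (2020), 101940.

\bibitem{CHT} S. D. Cutkosky, J. Herzog, N. V. Trung, \textit{Asymptotic behaviour of the Castelnuovo--Mumford regularity}, Compositio Math. \textbf{118} (1999), 243--261.

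\bibitem{FM} A. Ficarra, P. Macias Marques, \textit{The v-function of powers of sums of ideals}, arXiv:2405.16882.

\bibitem{FS} A. Ficarra, E. Sgroi, \textit{Asymptotic behaviour of the v-number of homogeneous ideals}, J. Algebra \textbf{704} (2026), 273--297. Cited according to arXiv:2306.14243.

\bibitem{FS2} A. Ficarra, E. Sgroi, \textit{Asymptotic behaviour of integer programming and the v-function of a graded filtration}, arXiv:2403.08435.

\bibitem{FS3} A. Ficarra, E. Sgroi, \textit{Comparison of stability indices of powers of graded ideals}, arXiv:2505.15608.

\bibitem{FG} L. Fiorindo, D. Ghosh, \textit{On the asymptotic behaviour of the Vasconcelos invariant for graded modules}, Nagoya Math. J. \textbf{258} (2025), 296--310.

\bibitem{GNP} D. Ghosh, R. Nanduri, S. Pramanik, \textit{Asymptotic prime divisors and Vasconcelos invariant}, arXiv:2603.11961.

\bibitem{HTT} H. T. H\`a, N. V. Trung, T. N. Trung, \textit{Depth and regularity of powers of sums of ideals}, Math. Z. \textbf{282} (2016), 819--838.

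\bibitem{HV} H. T. T. Hien, T. Vu, \textit{Stabilization index of V-number of powers of edge ideals of graphs}, arXiv:2609.09632.

\bibitem{Hoa} L. T. Hoa, \textit{Finiteness of Hilbert functions and bounds for Castelnuovo--Mumford regularity of initial ideals}, Trans. Amer. Math. Soc. \textbf{360} (2008), 4519--4540.

\bibitem{Kod} V. Kodiyalam, \textit{Asymptotic behaviour of Castelnuovo--Mumford regularity}, Proc. Amer. Math. Soc. \textbf{128} (2000), 407--411.

\bibitem{Kollar} J. Koll\'ar, \textit{Sharp effective Nullstellensatz}, J. Amer. Math. Soc. \textbf{1} (1988), 963--975.

\bibitem{MP} M. Mandal, P. Phukan, \textit{Asymptotic v-number of graded families of ideals and the Newton--Okounkov region}, arXiv:2603.08838.

\bibitem{Mat} H. Matsumura, \textit{Commutative Algebra}, 2nd ed., Benjamin/Cummings, 1980.

\bibitem{MM} E. W. Mayr, A. R. Meyer, \textit{The complexity of the word problems for commutative semigroups and polynomial ideals}, Adv. Math. \textbf{46} (1982), 305--329.

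\bibitem{T} T. N. Trung, \textit{Polynomial bounds for the stability of associated primes of monomial ideals}, arXiv:2610.25422.

\bibitem{TZ} T. N. Trung, G. Zhu, \textit{Regularity and stabilization of integral closures of powers of homogeneous ideals}, arXiv:2611.24686.

\end{thebibliography}

\end{document}
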